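\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\TW}{F_{\rm TW}}

\begin{document}

\title[Phase structure of the $q$-Laguerre/Hermite polynomials]
{Phase Structure of the Generalized $q$-Laguerre/Hermite Orthogonal Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The recursive coefficients and Hankel determinants of the generalized
$q$-Laguerre/Hermite ensembles of Chan and Liu are given by product formulas when
the deformation parameter $\kappa$ equals $1$. We treat $0<\kappa<1$. The
coefficients are characterized by the unique solution of a discrete boundary value
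problem. As $q\to1$ with $q^n$ fixed, we find a third order phase transition.
Before it, the rescaled product formulas hold up to exponentially small errors.
Across it, the Hastings--McLeod function and the Tracy--Widom distribution appear.
Beyond it, we expand the coefficients and the determinants to all orders, constant
term included.
\end{abstract}

\maketitle

\section{Introduction}

The orthonormal polynomials of an even weight satisfy a recurrence
\begin{equation}
xP_n=A_{n+1}P_{n+1}+A_nP_{n-1},
\end{equation}
and the recursive coefficients $A_n$ determine the Hankel determinants, which are
the partition functions of the associated matrix model. Chan and Liu \cite{CL1}
studied these quantities for $q$-deformed Laguerre and Hermite weights depending on
a parameter $\kappa$. At $\kappa=1$ they obtained product formulas. For other
values they derived $q$-Toda equations relating $\kappa$ to $q\kappa$ (see also
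\cite{CL2}), which they left unsolved. In this paper we determine the recursive
coefficients and the determinants for $0<\kappa<1$, exactly through a boundary value
problem and asymptotically as $q\to1$. The physical picture is that for $\kappa<1$
the lattice ends before the weight vanishes. The endpoint acts as a wall, which the
particles reach at a critical degree.

It is known that weights of this kind lead to nonlinear recurrences
\cite{BV,FS,OWF}, and Borodin and Boyarchenko \cite{BB} found $q$-Painlev\'e
equations for closely related gap probabilities. The existence of a recurrence is
therefore expected, and our concern is its solution. For fixed $q$, Joshi and Lasic
Latimer \cite{JL} obtained the leading large degree asymptotics for a class of
weights containing ours. The work known to us on the limit $q\to1$ with $q^n$ fixed
concerns $q$-classical weights, which here means $\kappa=1$. It includes expansions
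of spectral moments \cite{BFO}, the limiting density and a large deviation
principle for the $q$-Laguerre ensemble \cite{BJM}, and Bessel and Tracy--Widom edge
limits for the $q$-Jacobi ensemble \cite{BJS}.

Our results are the following.
\begin{itemize}
\item For every $q$ and $0<\kappa<1$, the recursive coefficients are given by the
unique solution, with values in a fixed interval, of one second order equation.
They obey explicit bounds at every degree (Theorem \ref{thm:exact}).
\item As $q\to1$, we determine them before, across and beyond the critical degree
(Theorems \ref{thm:all} and \ref{thm:window}). The exponent $\alpha$ of the weight
may grow in proportion to the degree.
\item For the Hankel determinants we prove a Tracy--Widom crossover, a genus
expansion to all orders with its constant term, and a third order transition
(Theorems \ref{thm:TW} and \ref{thm:genus}, Corollary \ref{cor:third}). In
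particular we obtain the full left tail expansion for the largest particle of the
ensemble in \cite{BJM}.
\end{itemize}

The proofs rest on a maximum principle and use no Riemann--Hilbert problem.
Uniqueness of positive solutions of other discrete Painlev\'e equations was studied
in \cite{LQ,ANSV,LL}, and a Painlev\'e II limit of a discrete boundary value problem
in \cite{DH}. Deriving expansions from a nonlinear recurrence goes back to
\cite{MNZ}, and summing them by the Euler--Maclaurin formula to \cite{BIZ}. We also
borrow the sweeping and Keller--Osserman arguments from elliptic equations.

Section 2 recalls the ensembles and their quadratic relation, and Section 3 derives
the closed equation. Sections 4 and 5 treat the recursive coefficients and the
Hankel determinants as $q\to1$. Section 6 gives a summary. The properties of an
auxiliary algebraic function are proved in Appendix A.

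\section{The generalized $q$-Laguerre/Hermite ensembles}

\subsection{Review of the quadratic relation and of the case $\kappa=1$}

Let $0<q<1$, $\alpha>-1$ and $0\le\kappa\le1$, and put
\[
K=\kappa^2,\qquad \gamma=1-K,\qquad Q=q^2,\qquad t=q^{2\alpha+2},\qquad
\theta=q^{2\alpha+1}.
\]
The $q$-Hermite and $q$-Laguerre measures of \cite{CL1} are the Jackson measures
\begin{equation}
|x|^{2\alpha+1}(KQx^2;Q)_\infty\,d_qx\ \text{ on }[-1,1],\qquad
x^\alpha(KQx;Q)_\infty\,d_Qx\ \text{ on }[0,1].
\end{equation}
The second has mass $M_k=(1-Q)t^k(KQ^{k+1};Q)_\infty$ at $Q^k$, $k\ge0$. The first
has mass $M_k/(1+q)$ at each of $\pm q^k$.

Let $A_n$ and $\Delta_n$ be the recursive coefficients and the $n\times n$ Hankel
determinants of the first measure. Let $a_m^{(\alpha)},b_m^{(\alpha)}$ and
$D_m=D_m^{(\alpha)}$ be those of the second. The substitution $x\mapsto x^2$ gives
the quadratic relation \cite[Sec.~2]{CL1}
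\begin{gather}
a_m^{(\alpha)}=A_{2m-1}A_{2m},\qquad b_m^{(\alpha)}=A_{2m}^2+A_{2m+1}^2,\qquad
a_m^{(\alpha+1)}=A_{2m}A_{2m+1},\label{quad}\\
\Delta_n=\Big(\frac2{1+q}\Big)^nD^{(\alpha)}_{\lceil n/2\rceil}
D^{(\alpha+1)}_{\lfloor n/2\rfloor}.\label{quadD}
\end{gather}
So the $A_n$ determine the recursive coefficients of both ensembles. Set
\begin{equation}
z_n=q^n\quad(n\text{ even}),\qquad z_n=\theta q^n\quad(n\text{ odd}).
\end{equation}
The solution of \cite{CL1} at $\kappa=1$ is $A_n^2=z_{n-1}(1-z_n)$. For general
$\kappa$ we define $y_0=0$ and
\begin{equation}\label{ydef}
V_n=\frac{A_n^2}{z_{n-1}},\qquad y_n=1-z_n-KV_n\qquad(n\ge1).
\end{equation}
Thus $\kappa^2A_n^2=z_{n-1}(1-z_n-y_n)$, and $y_n$ measures the deviation from the
product formula.

\subsection{Hankel determinants of large rank at fixed $q$}

Write $(x;Q,Q)_\infty=\prod_{i,j\ge0}(1-xQ^{i+j})$ and
\begin{equation}\label{Dinf}
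D_m^\infty=\frac{(KQ;Q,Q)_\infty}{(t;Q,Q)_\infty(Q;Q,Q)_\infty^2}\,
(1-Q)^m(Q;Q)_\infty^{2m}\,t^{m(m-1)/2}Q^{m(m-1)(m-2)/3}.
\end{equation}
The next lemma supplies a boundary condition at infinity. Its proof uses a standard
Schur function expansion (compare \cite{Ka}), and its last assertion also follows
from \cite{JL}.

\begin{lemma}\label{lem:inf}
For fixed $q,\alpha,\kappa$, we have $D_m/D_m^\infty\to1$ and $V_n\to1$.
\end{lemma}

\begin{proof}
By Heine's formula, $D_m$ is the sum of
$\prod_iM_{k_i}\prod_{i<j}(Q^{k_i}-Q^{k_j})^2$ over $k_1>\dots>k_m\ge0$. Write
$k_i=\mu_i+m-i$ with $\mu$ a partition. Since $M_k/M_{k-1}=t/(1-KQ^k)$, the
principal specialization of Schur functions \cite[I.3]{Mac} gives
\[
D_m=\prod_{k=0}^{m-1}M_kQ^{k(k-1)}(Q;Q)_k^2\cdot
\sum_{\ell(\mu)\le m}t^{|\mu|}s_\mu(1,Q,Q^2,\dots)^2
\prod_{(i,j)\in\mu}\frac{(1-Q^{m+j-i})^2}{1-KQ^{m+j-i}}.
\]
The last product lies in $[0,1]$ and tends to $1$ for each $\mu$. By dominated
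convergence and the Cauchy identity, the sum tends to $1/(t;Q,Q)_\infty$. This
proves the first claim. The second follows from \eqref{quadD} and
$A_n^2=\Delta_{n+1}\Delta_{n-1}/\Delta_n^2$.
\end{proof}

\section{A closed equation for the recursive coefficients (for general $\kappa$)}

\subsection{The Pearson relation and a first integral}

\begin{lemma}\label{lem:pearson}
Let $0\le\kappa<1$. Then $y_n>0$ for $n\ge1$, and there are numbers $X_n>0$, with
$X_0=y_1$, such that
\begin{gather}
X_n-z_ny_{n+1}=X_{n-1}-z_ny_{n-1}=V_nX_nX_{n-1}/y_n\qquad(n\ge1),\label{lin}\\
(X_n-y_n)(X_n-y_{n+1})=y_ny_{n+1}(\gamma-X_n)\qquad(n\ge0).\label{first}
\end{gather}
\end{lemma}

\begin{proof}
Let $\cL$ denote integration against the $q$-Hermite measure, $\pi_n$ its monic
orthogonal polynomials, and $H_n=\cL[\pi_n^2]$. The relation
$(1-KQ^k)M_k=tM_{k-1}$ gives, for every even polynomial $p$,
\[
\cL[(1-Kx^2)p(x)]=t\,\cL[p(qx)]+Bp(1),\qquad B=2\gamma M_0/(1+q)>0 .
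\]
Take $p(x)=\pi_n(x)\pi_{n-1}(x/q)/x$. The number $I=\cL[\pi_n\pi_{n-1}/x]$ is $0$
for even $n$ and $H_{n-1}$ for odd $n$. By orthogonality,
\[
\cL[p]=I,\qquad \cL[x^2p]=q^{1-n}H_n,\qquad q\,\cL[p(qx)]=I+(q^n-1)H_{n-1}.
\]
For both parities we obtain
\[
z_{n-1}y_n=Bq^{n-1}\pi_n(1)\pi_{n-1}(1/q)/H_{n-1}.
\]
This is positive because the zeros of the $\pi_n$ lie in $(-1,1)$. Define
\[
X_n=Bq^n\pi_n(1)\pi_n(1/q)/H_n,\qquad s_n=Bq^n\pi_{n-1}(1)\pi_n(1/q)/H_{n-1}.
\]
The recurrence for $\pi_{n+1}$ at $x=1$ gives $s_n=X_n-z_ny_{n+1}$. The recurrence
for $\pi_n$ at $x=1/q$ gives $s_n=X_{n-1}-z_ny_{n-1}$. Multiplying out the
definitions gives $s_ny_n=V_nX_nX_{n-1}$. This proves \eqref{lin}.

Eq.~\eqref{first} says that
$J_n=X_n+Ky_ny_{n+1}/X_n-y_n-y_{n+1}+y_ny_{n+1}$ vanishes. We have $J_0=0$, and by
\eqref{lin} and \eqref{ydef},
\[
J_n-J_{n-1}=(y_{n+1}-y_{n-1})(z_n+KV_n-1+y_n)=0.\qedhere
\]
\end{proof}

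\subsection{The positive solution and its uniqueness}

The larger root of \eqref{first} is $\Phi(y_n,y_{n+1})$, where
\begin{equation}
\Phi(y,y')=\tfrac12\Big[y+y'-yy'+\sqrt{(y+y'-yy')^2-4Kyy'}\Big].
\end{equation}
We denote partial derivatives of $\Phi$ by subscripts, and put
\[
F(x,y,x')=\int_0^1\Phi_2\big(y,x+s(x'-x)\big)\,ds .
\]
For $x\ne x'$ this is the divided difference $[\Phi(y,x')-\Phi(y,x)]/(x'-x)$. By
Lemma \ref{lem:Phi}, $F$ is nondecreasing in $x$ and $x'$. This monotonicity is our
maximum principle.

\begin{theorem}\label{thm:exact}
Let $0<\kappa<1$. The sequence \eqref{ydef} is the only solution of
\begin{equation}\label{string}
F(y_{n-1},y_n,y_{n+1})=z_n,\qquad 0<y_n<\gamma\quad(n\ge1),\qquad y_0=0 .
\end{equation}
For all $n\ge1$ it satisfies $y_{n+1}>y_{n-1}$ and
\begin{equation}\label{bounds}
\gamma^2z_n\le\gamma-y_n\le z_n,\qquad\text{that is,}\qquad
1-(2-\kappa^2)z_n\le A_n^2/z_{n-1}\le1 .
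\end{equation}
Moreover $X_n=\Phi(y_n,y_{n+1})$.
\end{theorem}

\begin{proof}
\emph{Step 1: the choice of root.} In Steps 1 and 2 we allow $K=0$. Put
$f_n=y_n/X_n$ and $g_n=y_n/X_{n-1}$, so that $f_0=0$ and $g_1=1$. Eqs.~\eqref{lin}
and \eqref{first} become
\begin{gather}
V_n=f_n(1-z_nf_{n-1})=g_n(1-z_ng_{n+1}),\label{Vfg}\\
1-f_n=g_{n+1}(1-y_n-Kf_n),\qquad 1-g_n=f_{n-1}(1-y_n-Kg_n).\label{fgy}
\end{gather}
Substituting $1-y_n=z_n+KV_n$, we get
\begin{equation}\label{fg}
1-f_n=z_ng_{n+1}(1-Kf_{n-1}f_n),\qquad 1-g_n=z_nf_{n-1}(1-Kg_ng_{n+1}).
\end{equation}
Equivalently,
\begin{equation}\label{R}
f_n=R(z_n;g_{n+1},f_{n-1}),\quad g_n=R(z_n;f_{n-1},g_{n+1}),\quad
R(z;x,x')=\frac{1-zx}{1-Kzxx'}.
\end{equation}
The numerators in \eqref{R} are positive by \eqref{Vfg}, hence so is the common
denominator. Since $1-R=zx(1-Kx')/(1-Kzxx')$, induction gives $f_n<1$.

By Lemma \ref{lem:inf} and \eqref{Vfg}, $y_n\to\gamma$ and $f_n\to1$. Then
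\eqref{fgy} gives $g_n\to1$. So $Kg_n<1$ for large $n$, and downward induction
gives $g_n<1$ for all $n\ge2$. Thus $X_n>\max(y_n,y_{n+1})$ for $n\ge1$. The two
roots of \eqref{first} have product $Ky_ny_{n+1}$, so $X_n$ is the larger one.
Eq.~\eqref{first} also shows that $y_n<X_n<\gamma$.

\emph{Step 2: monotonicity.} By \eqref{lin} and \eqref{R}, the numbers
\[
y_{n+1}-y_{n-1},\qquad X_n-X_{n-1},\qquad g_n-f_n,\qquad g_{n+1}-f_{n-1}
\]
have the same sign. Fix $q,\alpha$, and let $\mathcal K$ be the set of $K\in[0,1)$
for which they are positive for all $n\ge1$. It contains $0$, where $y_n=1-z_n$.

By \eqref{fg}, $1-f_n$ and $1-g_n$ lie in $[0,z_n]$, and therefore both equal
$\gamma z_n+O(q^{2n})$, uniformly in $K$. So $g_{n+1}>f_{n-1}$ for all large $n$,
locally uniformly in $K\in[0,1)$. Each $y_n$ is continuous in $K$, so $\mathcal K$
is open.

At a limit point of $\mathcal K$ all the differences are nonnegative. Suppose that
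they vanish at some $n$. Then $n\ge2$, since $y_2>y_0$, and
$g_{n+2}\ge f_n=g_n\ge f_{n-2}$. The function $R$ is strictly decreasing in $z$ and
nondecreasing in $x'$. Hence
\[
g_{n+1}=R(z_{n+1};f_n,g_{n+2})>R(z_{n-1};g_n,f_{n-2})=f_{n-1},
\]
a contradiction. So $\mathcal K$ is closed, and $\mathcal K=[0,1)$.

Dividing $X_n-X_{n-1}=z_n(y_{n+1}-y_{n-1})$ by $y_{n+1}-y_{n-1}$ now gives
\eqref{string}. Every solution of \eqref{string} satisfies
$\Phi_2(y_n,0)\le z_n\le\Phi_2(y_n,\gamma)$, which implies \eqref{bounds} by Lemma
\ref{lem:Phi}(a).

\emph{Step 3: uniqueness.} Let $\tilde y_n$ be any solution. Let $y_n(p)$ and
$z_n(p)$ be our sequences with $q$ replaced by $p$, keeping $K$ and $\alpha$. By
\eqref{bounds}, $y_n(p)>\tilde y_n$ whenever $z_n(p)<\gamma^2z_n(q)$. This holds for
all $n\ge1$ if $p$ is small. It also holds for all large $n$, uniformly in
$p\le p_1<q$.

If the inequalities $y_n(p)>\tilde y_n$ first failed at some $p<q$, we would have
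$y(p)\ge\tilde y$ with equality at some $n\ge1$. The monotonicity of $F$ would give
$z_n(p)\ge z_n(q)$, which is false. Letting $p\uparrow q$, we get
$y(q)\ge\tilde y$.

The reverse inequality follows in the same way by decreasing $p$ from $1$ to $q$.
To start, use \eqref{bounds} for large $n$, and $y_n(p)<1-z_n(p)\to0$ as $p\to1$ for
the finitely many other $n$.
\end{proof}

As a check, $\kappa\to1$ forces $y_n\to0$, and we recover the solution of
\cite{CL1}.

\section{The recursive coefficients in the limit $q\to1$}

From now on $q=e^{-\eps}$ with $\eps\to0$. The parameter $\kappa$ ranges over a
compact subset of $(0,1)$. The parameter $\alpha$ may depend on $\eps$, subject to
$\alpha\ge\alpha_0>-1$ and $\theta\ge\theta_0>0$. All estimates are uniform under
these conditions, and $c,C$ denote positive constants. Put
\[
z_n'=\sqrt{z_{n-1}z_{n+1}},\qquad\beta=\arcsin\kappa,\qquad
\Theta(z,z')=\arccos\sqrt z+\arccos\sqrt{z'},
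\]
so that $\{z_n,z_n'\}=\{q^n,\theta q^n\}$. The two phases are separated by the arc
$\Gamma=\{\Theta=\beta\}$ in the unit square. Let
$\Omega=\{(z,z')\in[0,1)^2:\Theta>\beta\}$.

\subsection{The leading order}

By Lemma \ref{lem:Phi}, for $(z,z')\in\Omega$ the equations
\begin{equation}\label{curve}
z=\frac{1-f}{g(1-Kfg)},\qquad z'=\frac{1-g}{f(1-Kfg)}
\end{equation}
have exactly one solution in $(0,1]^2$ with $f+g-1>Kfg$. Define
\begin{equation}\label{Y}
Y(z,z')=\frac{f+g-1-Kfg}{g}\ \text{ on }\Omega,\qquad
Y=0\ \text{ on }[0,1)^2\setminus\Omega.
\end{equation}
On $\Omega$ we have $(1-z-Y)/K=f(1-zg)>0$.

\begin{lemma}\label{lem:lead}
For each $\delta>0$, $y_n-Y(z_n,z_n')\to0$ uniformly in $n\ge\delta/\eps$.
\end{lemma}

\begin{proof}
It suffices to consider sequences along which $K$ and $\theta$ converge; we use the
same letters for the limits. By monotonicity and Helly's theorem, we may assume
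that the even and odd terms $y_n$, as functions of $s=n\eps$, converge to
nondecreasing functions $\eta_e,\eta_o$. Let $s>0$ be a continuity point of both,
and put $(z,z')=(e^{-s},\theta e^{-s})$.

If $(\eta_e,\eta_o)\ne(0,0)$ at $s$, then \eqref{string} gives
$\Phi_2(\eta_e,\eta_o)=z$ and $\Phi_2(\eta_o,\eta_e)=z'$. Neither value vanishes,
since $\Phi_2(0,\cdot)=1$. By Lemma \ref{lem:Phi}(c), $(z,z')\in\Omega$ and
$(\eta_e,\eta_o)=(Y(z,z'),Y(z',z))$.

If both vanish at $s$, they vanish on $(0,s]$. There the even and odd $A_n^2$ tend
to $z'(1-z)/K$ and $z(1-z')/K$. The Jacobi matrix has norm at most $1$. Testing it
on vectors that are constant on a long block of indices gives
\[
\sin\Theta=\sqrt{z'(1-z)}+\sqrt{z(1-z')}\le\sin\beta\qquad\text{on }(0,s].
\]
Along the ray, $\Theta$ is continuous and increasing, and it starts at a value at
most $\pi/2$. Hence $\Theta\le\beta$ at $s$, and $Y=0$ there.

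Since $Y$ is continuous, the convergence of these monotone functions is locally
uniform on $(0,\infty)$. Large $s$ is covered by \eqref{bounds}.
\end{proof}

For example, let $\alpha$ be fixed and $q^n\to z\in(0,1)$. Then
\[
A_n^2\to\begin{cases}
z(1-z)/\kappa^2,& z\ge\frac12(1+\sqrt\gamma),\\
zf(1-zf),& z<\frac12(1+\sqrt\gamma),
\end{cases}
\]
where $f$ is the root of $\kappa^2zf^3-(1+z)f+1=0$ in $((1+\sqrt\gamma)^{-1},1]$.

\subsection{Expansion to all orders beyond the transition}

\begin{theorem}\label{thm:all}
There are analytic functions $Y_0=Y,Y_1,Y_2,\dots$ on $\Omega$, independent of
$\alpha$, with the following property. For all $N\ge0$ and $\delta>0$,
\begin{equation}\label{exp}
y_n=\sum_{j=0}^N\eps^{2j}Y_j(z_n,z_n')+O(\eps^{2N+2}q^n)
\end{equation}
uniformly for $n\eps\ge\delta$ and $\Theta(z_n,z_n')\ge\beta+\delta$. The $Y_j$ are
computed recursively from \eqref{formal} below, and $Y_j(0,0)=0$ for $j\ge1$.
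\end{theorem}

\begin{proof}
Since $(z_{n\pm1},z'_{n\pm1})=q^{\pm1}(z_n',z_n)$, we look for a formal series
$\mathcal Y=\sum_j\eps^{2j}Y_j$ with
\begin{equation}\label{formal}
F\big(\mathcal Y(e^{\eps}z',e^{\eps}z),\,\mathcal Y(z,z'),\,
\mathcal Y(e^{-\eps}z',e^{-\eps}z)\big)=z .
\end{equation}
The left side is even in $\eps$. At order $\eps^{2j}$, $j\ge1$, the equation
prescribes $\Phi_{12}Y_j(z,z')+\Phi_{22}Y_j(z',z)$ in terms of lower orders, the
derivatives being taken at $(Y(z,z'),Y(z',z))$. Together with the equation for
$(z',z)$, this is a linear system with determinant
$\Phi_{12}^2-\Phi_{11}\Phi_{22}>0$. So the $Y_j$ exist and are analytic. At the
origin the constant $\gamma$ is an exact solution. Therefore $Y_j(0,0)=0$, and the
sum in \eqref{exp} satisfies the equation in \eqref{string} up to
$O(\eps^{2N+2}q^n)$.

Let $E_n$ be the error in \eqref{exp}. We work in the larger range of $n$ defined
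by $\delta/2$, where $(z_n,z_n')$ stays in a compact subset of $\Omega$. There
$E_n=O(q^n)$ by \eqref{bounds}, and $E_n=o(1)$ by Lemma \ref{lem:lead}. The mean
value theorem gives
\[
|E_n|\le(k_n+o(1))\max(|E_{n-1}|,|E_{n+1}|)+C\eps^{2N+2}q^n,
\]
where $k_n$ is the value of $\Phi_{22}/|\Phi_{12}|$ at
$(Y(z_n,z_n'),Y(z_n',z_n))$. The products $k_nk_{n\pm1}$ equal
$\Phi_{11}\Phi_{22}/\Phi_{12}^2+o(1)$, so they are bounded away from $1$. Applying
the inequality twice, we find a constant $k<1$ such that $e_n=q^{-n}|E_n|$
satisfies
\[
e_n\le k\max(e_{n-2},e_n,e_{n+2})+C\eps^{2N+2}.
\]
Starting in the range defined by $\delta$, we can iterate this at least $c/\eps$
times. Hence $e_n\le Ck^{c/\eps}+C\eps^{2N+2}$.
\end{proof}

\subsection{The critical window and the Painlev\'e II equation}

If $\theta\le\gamma$, then $\Theta(z_n,z_n')>\beta$ for all $n\ge1$, and there is no
transition. Assume now that $\theta\ge\gamma+\delta$. Define the real number $n_c$
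and the angles $\varphi_c,\chi_c$ by
\[
q^{n_c}=\cos^2\varphi_c,\qquad\theta q^{n_c}=\cos^2\chi_c,\qquad
\varphi_c+\chi_c=\beta .
\]
Both angles stay in a compact subset of $(0,\beta)$, and $n_c$ is of order
$1/\eps$. Put
\begin{equation}
h=\eps^{1/3},\qquad
\lambda^3=\frac{\sin^2\beta\cos\beta}
{4\sin^2\varphi_c\sin^2\chi_c\cos\varphi_c\cos\chi_c},\qquad
\sigma_n=\lambda h(n_c-n).
\end{equation}

We use the following result of Hastings and McLeod \cite{HM}. Every nonzero real
solution of $\psi''=\sigma\psi+2\psi^3$ that tends to $0$ at $+\infty$ is asymptotic
to $k\,{\rm Ai}(\sigma)$, and is determined by $k$. It oscillates at $-\infty$ if
$|k|<1$, and it has a real pole if $|k|>1$. We write $\psi$ for the solution with
$k=1$. It is thus the only one that is positive on the whole line and decays at
$+\infty$.

\begin{theorem}\label{thm:window}
Let $\theta\ge\gamma+\delta$. For $1\le n\le n_c$,
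\begin{equation}\label{void}
0<y_n\le Ch^2\exp(-c\sigma_n^{3/2}).
\end{equation}
Uniformly for bounded $\sigma_n$,
\begin{equation}\label{PII}
y_n=\frac{h^2\sin2\beta}{\lambda}\big(\psi(\sigma_n)^2+o(1)\big)\times
\begin{cases}1/\sin2\chi_c,&n\text{ even},\\ 1/\sin2\varphi_c,&n\text{ odd}.\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: an energy identity.} By \eqref{lin}, the quantity
$X_n-z_ny_{n+1}-z_{n+1}y_n$ increases by $(1-q^2)z_{n-1}y_n$ from $n-1$ to $n$. It
vanishes at $n=0$.

Write the even-indexed and odd-indexed members of the pair $y_n,y_{n+1}$ as
$r_n\sin2\varphi_n$ and $r_n\sin2(\beta-\varphi_n)$, with $0<\varphi_n<\beta$. Let
$x_n=(-1)^n(\varphi_c-\varphi_n)$ and $\xi_n=\eps(n_c-n)$. Then
$z_n=\bar z_ne^{\xi_n}$, where $\bar z_n$ is $\cos^2\varphi_c$ for even $n$ and
$\cos^2\chi_c$ for odd $n$. With $\Phi^0$ as in Lemma \ref{lem:Phi}(b), the addition
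formulas give
\[
\Phi^0(y_n,y_{n+1})-\bar z_ny_{n+1}-\bar z_{n+1}y_n=r_n\sin2\beta\,\sin^2x_n .
\]
Consequently
\begin{equation}\label{energy}
\begin{split}
r_n\sin2\beta\,\sin^2x_n={}&(z_n-\bar z_n)y_{n+1}+(z_{n+1}-\bar z_{n+1})y_n\\
&+(\Phi^0-\Phi)(y_n,y_{n+1})+(1-q^2)\sum_{j=1}^nz_{j-1}y_j .
\end{split}
\end{equation}

Put $w_n=y_n/\sin2\varphi_c$ for even $n$ and $w_n=y_n/\sin2\chi_c$ for odd $n$. Let
$d_n=\log(w_{n+1}/w_n)$ and $S=\sin2\varphi_c\sin2\chi_c$. The derivative of
$\log[\sin2\varphi/\sin2(\beta-\varphi)]$ is
$2\sin2\beta/[\sin2\varphi\sin2(\beta-\varphi)]$. Hence $d_n$ has the sign of $x_n$,
$|d_n|\ge c|x_n|$, and for small $x_n$,
\begin{equation}\label{dx}
d_n=(2\sin2\beta/S)\,x_n+O(x_n^2).
\end{equation}

\emph{Step 2: a lower bound for the growth.} Let $\xi^\pm=\max(\pm\xi,0)$. We claim
that for suitable constants $\delta_1,C_1$ and all small $\eps$,
\begin{equation}\label{growth}
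|\xi_n|\le\delta_1,\quad \xi_n^++w_n\ge C_1(\xi_n^-+\eps)
\quad\Longrightarrow\quad d_n\ge c\sqrt{\xi_n^++w_n}.
\end{equation}
By Lemma \ref{lem:lead}, $r_n$ is as small as we wish once $\delta_1$ is small.
Since $y_{n+1}>y_{n-1}$, Eq.~\eqref{string} gives $z_n\le\Phi_2(y_n,y_{n+1})$. By
Lemma \ref{lem:Phi}(b), this implies
\begin{equation}\label{sign}
x_n\ge-C(r_n+|\xi_n|).
\end{equation}
Let $c_0=\frac12\min(\varphi_c,\chi_c)$. If $x_n\ge c_0$, the claim is clear.
Otherwise $|x_n|<c_0$, and $y_n,y_{n+1},w_n$ are all comparable to $r_n$. Using
$\Phi^0-\Phi\ge y_ny_{n+1}$ in \eqref{energy}, we get
\[
x_n^2\ge c(\xi_n^++w_n)-C(\xi_n^-+\eps)\ge\tfrac c2(\xi_n^++w_n)
\]
if $C_1$ is large. For small $\delta_1$ the negative root is excluded by
\eqref{sign}. This proves \eqref{growth}.

\emph{Step 3: a priori bounds.} Fix $\tau\ge1$, and let $n$ be one of the first two
integers exceeding $n_c+\tau/h$. Suppose that $w_n\ge C_1(\tau+4)h^2$. Then
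\eqref{growth} applies successively at $j=n,\dots,n+\lfloor1/h\rfloor$, and gives
$w_{j+1}^{-1/2}\le w_j^{-1/2}-c$. These numbers are positive, so $w_n\le Ch^2$. In
either case, monotonicity gives
\[
y_j\le C_\tau h^2\qquad\text{for all }j\le n_c+\tau/h .
\]

For $C_1\eps\le\xi_j\le\delta_1$, Eq.~\eqref{growth} gives $d_j\ge c\sqrt{\xi_j}$.
Summation proves \eqref{void} when $\xi_n\le\delta_1$. For smaller $n$ it follows
from monotonicity, after decreasing $c$, because $n_c=O(1/\eps)$.

The same growth bound gives $d_j\ge ch$ for $h^2\le\xi_j\le\delta_1$. The
$O(1/\eps)$ terms with $\xi_j>\delta_1$ are again controlled by monotonicity. So,
for $\eps$ small depending on $\tau$,
\begin{equation}\label{tail}
\sum_{j\le n_\tau}w_j\le\frac{Cw_{n_\tau}}h\le\frac{Ce^{-c\tau}w_{n_1}}h,
\qquad n_\tau=\lfloor n_c-\tau/h\rfloor .
\end{equation}
Together with monotonicity, this yields $\sum_{j\le n}y_j\le C_\tau r_n/h$ for
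$|n-n_c|\le\tau/h$. Now \eqref{energy} shows that $x_n$ and $d_n$ are $O(h)$ in this
window.

\emph{Step 4: the limiting equations.} Let
\[
T=2\sin\beta\cos\varphi_c\cos\chi_c
=\cos^2\varphi_c\sin2\chi_c+\cos^2\chi_c\sin2\varphi_c ,
\]
so that $\lambda^3=T\sin2\beta/S^2$. In the window, up to $o(h^2w_n)$, the first two
terms on the right of \eqref{energy} add up to $T\xi_nw_n$. The third equals
$TSw_n^2/\sin2\beta$ by Lemma \ref{lem:Phi}(b). The last equals
$\eps T\sum_{j\le n}w_j$, by \eqref{tail} and because $w_j$ varies slowly. With
\eqref{dx} we get
\begin{equation}\label{firstorder}
d_n^2=4\lambda^3\Big[\xi_n+\frac{Sw_n}{\sin2\beta}
+\frac{\eps}{w_n}\sum_{j\le n}w_j\Big]+o(h^2).
\end{equation}

Next, by Lemma \ref{lem:Phi}(b), $F(y_{n-1},y_n,y_{n+1})$ is an analytic function of
$(w_n,d_{n-1},d_n)$ near the origin, where it equals $\bar z_n$. Its derivatives
there in $d_n$ and $d_{n-1}$ are opposite, and they are nonzero because
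$\Phi^0_{22}>0$. Taylor's formula in \eqref{string} gives first
$d_n-d_{n-1}=O(h^2)$, and then
\begin{equation}\label{secondorder}
d_n-d_{n-1}=k_1d_n^2+k_2w_n+k_3\xi_n+O(h^3).
\end{equation}
The $k_i$ depend only on the parity of $n$ and, continuously, on $K$ and $\theta$.

\emph{Step 5: identification of the limit.} By the Arzel\`a--Ascoli theorem, every
sequence $\eps\to0$ has a subsequence along which the parameters converge,
$h^{-2}w_{\lfloor n_c\rfloor}\to\nu_0\in[0,\infty)$, and
\[
w_n/w_{\lfloor n_c\rfloor}\to\phi(\sigma)^2,\qquad
d_n/h\to-2\lambda\phi'(\sigma)/\phi(\sigma)
\]
locally uniformly in $\sigma=\lim\sigma_n$. Here $\phi>0$ on $\mathbb R$, and
$\phi(+\infty)=0$ by \eqref{tail}. Summing \eqref{secondorder} shows that $\phi$
solves an analytic second order differential equation, so $\phi$ is analytic.
Eqs.~\eqref{firstorder} and \eqref{tail} give
\[
(\phi')^2=\sigma\phi^2+\nu\phi^4+\int_\sigma^\infty\phi^2,\qquad
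\nu=\frac{\lambda S\nu_0}{\sin2\beta}.
\]
Differentiation gives $\phi'(\phi''-\sigma\phi-2\nu\phi^3)=0$. Since $\phi$ is
analytic and not constant, the second factor vanishes identically.

If $\nu=0$, then $\phi$ is a multiple of ${\rm Ai}$, which has real zeros. Thus
$\nu>0$, and $\sqrt\nu\,\phi=\psi$ by the result of Hastings and McLeod. So
$w_n=h^2(\psi(\sigma_n)^2+o(1))\sin2\beta/(\lambda S)$ along every such subsequence.
This is \eqref{PII}.
\end{proof}

\section{Hankel determinants in the limit $q\to1$}

\subsection{Comparison with the product formulas at $\kappa=1$}

Let $\hat D_m=D_m/D_1^m$ and $\hat\Delta_n=\Delta_n/\Delta_1^n$ be the determinants
of the measures normalized to mass one. Their values at $\kappa=1$ are the products
computed in \cite[Sec.~4]{CL1}. By \eqref{quad} and \eqref{ydef},
\begin{align}
\cR^L_m&:=K^{m(m-1)}\frac{\hat D_m(\kappa)}{\hat D_m(1)}
=\prod_{j=1}^{2m-2}\Big(1-\frac{y_j}{1-z_j}\Big)^{m-\lceil j/2\rceil},\label{RL}\\
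\cR^H_n&:=K^{n(n-1)/2}\frac{\hat\Delta_n(\kappa)}{\hat\Delta_n(1)}
=\prod_{j=1}^{n-1}\Big(1-\frac{y_j}{1-z_j}\Big)^{n-j}.\label{RH}
\end{align}
The Tracy--Widom distribution function \cite{TW} is
$\TW(\sigma)=\exp\big(-\int_\sigma^\infty(x-\sigma)\psi(x)^2dx\big)$.

\begin{theorem}\label{thm:TW}
Let $\theta\ge\gamma+\delta$. Then
\[
\sup_m|\cR^L_m-\TW(\sigma_{2m})|\to0,\qquad\sup_n|\cR^H_n-\TW(\sigma_n)^2|\to0 .
\]
For $2m\le n_c$ and $n\le n_c$, we have
$0\le1-\cR^L_m\le Ce^{-c\sigma_{2m}^{3/2}}$ and
$0\le1-\cR^H_n\le Ce^{-c\sigma_n^{3/2}}$.
\end{theorem}

\begin{proof}
We have $1-z_j\ge c\eps$ for all $j\ge1$, and $1-z_j\ge c$ once $j\ge n_c/2$. For
$j<n_c/2$ the right side of \eqref{void} is $O(e^{-c/\eps})$. So \eqref{void} also
holds for $y_j/(1-z_j)$, with a smaller $c$. Summation in \eqref{RL} and \eqref{RH}
gives the last two bounds.

By \eqref{PII} and the definition of $\lambda$,
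\[
\frac{y_{2k-1}}{1-z_{2k-1}}+\frac{y_{2k}}{1-z_{2k}}
=4\lambda^2h^2\psi(\sigma_{2k})^2+o(h^2)
\]
in the window. Thus $-\log\cR_m^L$ and $-\log\cR^H_n$ are Riemann sums for
$\int_\sigma^\infty(x-\sigma)\psi^2dx$ and for twice this integral, with tails
controlled by \eqref{void}. This proves the limits for bounded $\sigma$. They are
uniform because both ratios lie in $(0,1]$ and decrease with the rank.
\end{proof}

\subsection{The genus expansion and the order of the transition}

\begin{theorem}\label{thm:genus}
There are analytic functions $\cF_0,\cF_1,\dots$ on $\Omega$, independent of
$\alpha$, with the following property. Put $(z,z')=(Q^m,Q^{m+\alpha})$. For all
$N\ge0$ and $\delta>0$,
\begin{equation}\label{genus}
\log D_m=\log D_m^\infty+\sum_{j=0}^N\eps^{2j-2}\cF_j(z,z')+O(\eps^{2N})
\end{equation}
uniformly for $m\eps\ge\delta$ and $\Theta(z,z')\ge\beta+\delta$. Here $D_m^\infty$
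is the product \eqref{Dinf}, and
\begin{gather*}
\cF_0(z,z')=\frac14\int_0^\infty s\,L_0(ze^{-s},z'e^{-s})\,ds,\\
L_0(z,z')=\log\frac{(1-z-Y(z,z'))(1-z'-Y(z',z))}{K^2}.
\end{gather*}
\end{theorem}

The expansion of the $q$-Hermite determinant $\Delta_n$ follows from \eqref{quadD}.

\begin{proof}
The second difference of $\log(D_m/D_m^\infty)$ in $m$ is $\log(V_{2m-1}V_{2m})$.
By Lemma \ref{lem:inf} and \eqref{bounds},
\begin{equation}\label{sum}
\log\frac{D_m}{D_m^\infty}=\sum_{k>m}(k-m)\log(V_{2k-1}V_{2k}).
\end{equation}
Summing from infinity in this way fixes the constant term.

Theorem \ref{thm:all} gives an expansion $\log V_n\sim G(z_n,z_n';\eps)$ in even
powers of $\eps$. Its coefficients are analytic on $\Omega$ and vanish at the
origin, and its remainders carry a factor $q^n$. With $(z,z')=(Q^k,Q^{k+\alpha})$,
\[
\log(V_{2k-1}V_{2k})\sim L(z,z';\eps):=
G(z',e^{\eps}z;\eps)+G(z,e^{-\eps}z';\eps).
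\]

We claim that $L$ is even in $\eps$. By the last relation in \eqref{quad},
$V_{2k-1}V_{2k}$ equals $V_{2k}V_{2k+1}$ evaluated with $\alpha-1$ in place of
$\alpha$. So its logarithm also has the expansion
\[
G(z,e^{\eps}z';\eps)+G(z',e^{-\eps}z;\eps)=L(z,z';-\eps).
\]
Every point of $\Omega$ with $0<z'<z$ is attained along a sequence $\eps\to0$ with
$\alpha\to\infty$. Hence the odd coefficients vanish at these points, and on all of
$\Omega$ by analyticity. Write $L=\sum_j\eps^{2j}L_j$.

Truncating $L$ at $j=N$ in \eqref{sum} costs $O(\eps^{2N})$. The term $L_j$
contributes $\eps^{2j}(2\eps)^{-1}\sum_{i\ge0}u(2\eps i)$, where now
$(z,z')=(Q^m,Q^{m+\alpha})$ and $u(s)=sL_j(ze^{-s},z'e^{-s})$. All derivatives of
$u$ decay exponentially, and $u(0)=0$. The Euler--Maclaurin formula gives
\[
\frac1{2\eps}\sum_{i\ge0}u(2\eps i)\sim\frac1{4\eps^2}\int_0^\infty u(s)\,ds
-\sum_{l\ge1}\frac{B_{2l}}{(2l)!}(2\eps)^{2l-2}u^{(2l-1)}(0),
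\]
with $B_{2l}$ the Bernoulli numbers. Collecting powers of $\eps$ proves
\eqref{genus} and determines every $\cF_j$.
\end{proof}

\begin{corollary}\label{cor:third}
Let $\kappa$ be fixed, and let $\theta$ tend to a limit larger than $\gamma$. Write
$s_c=\lim\eps n_c$. If $2m\eps\to s$, then $-\eps^2\log\cR^L_m\to I(s)$, where
$I(s)=0$ for $s\le s_c$ and
\[
I(s)=\frac{\lambda^3}{12}(s-s_c)^3+O\big((s-s_c)^4\big)\qquad\text{as }s\downarrow s_c .
\]
Thus the transition is of third order.
\end{corollary}

\begin{proof}
Evaluate all parameters at their limits. By \eqref{RL}, \eqref{void} and Lemma
\ref{lem:lead}, $I(s)=\frac14\int_0^s(s-s')\Lambda(s')\,ds'$, where
\[
\Lambda(s)=-\log\Big[\Big(1-\frac{Y(z,z')}{1-z}\Big)
\Big(1-\frac{Y(z',z)}{1-z'}\Big)\Big],\qquad(z,z')=(e^{-s},\theta e^{-s}).
\]
This vanishes for $s\le s_c$. By Lemma \ref{lem:Phi}(c), the limits $r(s)$ and
$\varphi(s)$ of $r_n$ and $\varphi_n$ are analytic on $[s_c,\infty)$, with
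$\varphi(s_c)=\varphi_c$, $r(s_c)=0$ and $r':=r'(s_c)>0$. Pass to the limit in
\eqref{energy} and compare the terms of order $(s-s_c)^2$. This gives
\[
0=-r'+S(r')^2/\sin2\beta+r'/2,
\]
so $r'=\sin2\beta/(2S)$. Hence $\Lambda(s)=2\lambda^3(s-s_c)+O((s-s_c)^2)$.
\end{proof}

As a check, this agrees with the known left tail
$\log\TW(\sigma)\sim-|\sigma|^3/12$.

\subsection{The largest particle of the $q$-Laguerre ensemble}

Consider $m$ particles on the lattice $\{Q^k\}$ with law proportional to
$\prod_{i<j}(x_i-x_j)^2\prod_ix_i^\alpha(Qx_i;Q)_\infty\,d_Qx_i$. This is the
ensemble of \cite{BJM}. If $K$ is a lattice point, rescaling by $K$ gives
\begin{equation}\label{gap}
\mathbb P_m(x_{\max}\le K)=K^{m(m+\alpha)}\frac{D_m(\kappa)}{D_m(1)}
=\cR^L_m\;\mathbb P_1(x_{\max}\le K)^m .
\end{equation}
Since $D_m(1)$ is an explicit product, Theorem \ref{thm:genus} gives the left tail
of $x_{\max}$ to all orders.

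If $\theta\ge\gamma+\delta$, the ratio $t/(1-Q^k)$ of consecutive one-particle
masses exceeds $1+c$ up to $c/\eps$ sites past the point $K$. Hence
$\mathbb P_1(x_{\max}\le K)=1-O(e^{-c/\eps})$. For $m=O(1/\eps)$, Theorem
\ref{thm:TW} then gives $\mathbb P_m(x_{\max}\le K)=\TW(\sigma_{2m})+o(1)$, an edge
limit of the kind obtained in \cite{BJS}. The critical condition $K=\sin^2\Theta$
agrees with the right end of the band computed in \cite{BJM}.

\section{Summary and Conclusion}

We have extended the solution of \cite{CL1} from $\kappa=1$ to $0<\kappa<1$. For
each such $\kappa$, the recursive coefficients that appear in the $q$-Toda equations
are fixed by the boundary value problem \eqref{string}. As $q\to1$, the product
formulas survive up to the critical degree $n_c$, and the Hastings--McLeod function
describes their breakdown. Beyond $n_c$, the algebraic function \eqref{Y} generates
complete expansions of the coefficients and of the partition functions.

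Some questions remain open. We give no rate of convergence in the critical window.
Between the window and the range of Theorem \ref{thm:all} we prove only the leading
order. Our asymptotic estimates also exclude $\kappa\to1$, where the wall meets the
natural end of the lattice.

\appendix
\section{Properties of the function $\Phi$}

Let $0<K<1$, and let
$\Phi^0(y,y')=\frac12\big[y+y'+\sqrt{(y+y')^2-4Kyy'}\big]$.

\begin{lemma}\label{lem:Phi}
{\rm(a)} $\Phi$ is analytic near $[0,\gamma]^2\setminus\{(0,0)\}$. On this set
$\Phi_{22}\ge0$, and
\[
\Phi_2(y,0)=\gamma-y,\qquad
\Phi_2(y,\gamma)=\frac{\gamma-y}{\gamma-Ky}\le\frac{\gamma-y}{\gamma^2},\qquad
\Phi_2(0,y')=1 .
\]
On $(0,\gamma]^2$ we have $\Phi_{12}<0$ and $\Phi_{11}\Phi_{22}<\Phi_{12}^2$.

{\rm(b)} We have $yy'\le\Phi^0-\Phi\le yy'/\gamma$. Write
$(y,y')=r(\sin2\varphi,\sin2\chi)$ with $\varphi+\chi=\beta$. Then
\[
\Phi^0=2r\sin\beta\cos\varphi\cos\chi,\qquad
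(\Phi^0_2,\Phi^0_1)=(\cos^2\varphi,\cos^2\chi),\qquad
\Phi^0-\Phi=\frac{yy'\,\Phi^0}{r\sin2\beta}\,(1+O(r)).
\]
The gradient of $\Phi$ is analytic in $(r,\varphi)$ up to $r=0$, where it equals
that of $\Phi^0$. Also $\Phi^0_{22}>0$ for $y>0$.

{\rm(c)} The map $\Psi=(\Phi_2,\Phi_1)$ is an analytic diffeomorphism of
$(0,\gamma]^2$ onto $\Omega$. Its inverse is $(Y(z,z'),Y(z',z))$, with $Y$ given by
\eqref{curve} and \eqref{Y}. The function $Y$ is continuous on $[0,1)^2$, jointly
with $K$. The functions $f,g,Y$ continue analytically from $\Omega$ across $\Gamma$,
and $Y$ has a simple zero there.
\end{lemma}

\begin{proof}
(a) Let $P(X)=(X-y)(X-y')-yy'(\gamma-X)$. Then $P(\max(y,y'))\le0\le P(\gamma)$, and
the roots of $P$ have product $Kyy'$. So $\max(y,y')\le\Phi\le\gamma$, and the
difference of the roots is $W=\Phi-Kyy'/\Phi\ge\gamma\Phi>0$. Differentiation gives
\[
\Phi_2=\frac{(1-y)\Phi-Ky}{W},\qquad\Phi_{22}=\frac{2Ky^2(\gamma-y)}{W^3},
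\]
and the stated values follow.

Put $f=y/\Phi$ and $g=y'/\Phi$. The equation $P(\Phi)=0$ becomes
\[
yg=y'f=f+g-1-Kfg=\gamma fg-(1-f)(1-g).
\]
Thus $(f,g)$ are analytic coordinates on $(0,\gamma]^2$, ranging over the part of
$(0,1]^2$ where this expression is positive. In these coordinates $\Psi$ is given by
\eqref{curve}, and
\begin{equation}\label{jac}
\frac{\partial(z,z')}{\partial(f,g)}=
\frac{\gamma fg-(1-f)(1-g)+4Kfg(1-f)(1-g)}{f^2g^2(1-Kfg)^3}>0 .
\end{equation}
Hence $\Phi_{12}^2-\Phi_{11}\Phi_{22}$ has no zero in $(0,\gamma]^2$. At
$(\gamma,\gamma)$ we have $\Phi_{11}=\Phi_{22}=0$ and $\Phi_{12}=-\gamma^{-2}$. The
two inequalities follow by connectedness, since $\Phi_{11}\Phi_{22}\ge0$.

(b) The addition formulas give $(y+y')^2-4Kyy'=r^2\sin^22\beta$, and then the
formulas for $\Phi^0$ and its gradient. Also
$\Phi^0_{22}=2K\gamma y^2/(r\sin2\beta)^3$. The discriminant of $P$ is $r^2$ times a
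function that is analytic and positive near $r=0$, which gives the analyticity.
Subtracting the quadratic equations for $\Phi$ and $\Phi^0$ gives
\[
\Phi^0-\Phi=\frac{yy'\,\Phi}{\Phi-Kyy'/\Phi^0},
\]
and the remaining claims follow.

(c) By (a), the Jacobian matrix of $-\Psi$ has positive principal minors. A
differentiable map with this property on a closed rectangle is injective, by the
theorem of Gale and Nikaido \cite{GN}. So $\Psi$ is a diffeomorphism onto its image.

The set $U=\Psi((0,\gamma)^2)$ is open and connected, and it lies in $(0,1)^2$ by
(a). If $y\to\gamma$, then $\Phi_2\to0$. If $y\to0$ while $y'$ stays away from $0$,
then $\Phi_2\to1$. The symmetric statements hold for $y'$. If $(y,y')\to(0,0)$, the
limit points of $\Psi$ lie on $\Gamma$ by (b), and every point of $\Gamma$ arises in
this way. Therefore $U$ is disjoint from $\Gamma$, and its boundary in $(0,1)^2$
lies on $\Gamma$. So $U$ is a component of $(0,1)^2\setminus\Gamma$. It contains
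points near the origin, so $U=\Omega\cap(0,1)^2$. By (a), the edges $y=\gamma$ and
$y'=\gamma$ are mapped onto the two axes of $\Omega$.

These boundary limits hold with $K$ varying in a compact subset of $(0,1)$, which
gives the joint continuity of $Y$. Finally, \eqref{jac} stays positive on the arc
$\gamma fg=(1-f)(1-g)$, $0<f,g<1$, whose image is $\Gamma$. So $(f,g)$ is analytic
across $\Gamma$. The function $f+g-1-Kfg$ has nonzero gradient, so the zero of $Y$
is simple.
\end{proof}

\end{document}
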